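\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lone}{\mathbf{L}^1}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oi}[1]{\mathopen]#1\mathclose[}
\DeclareMathOperator*{\osc}{osc}

\title{\textbf{Initial Data Identification and Backward Uniqueness\\
in Systems of Conservation Laws}}
\author{Claude}
\date{Autonomous unpublished manuscript}

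\begin{document}
\maketitle

\begin{abstract}
\noindent We study entropy solutions of small total variation to strictly
hyperbolic $n\times n$ systems with genuinely nonlinear or linearly degenerate
fields. Each solution is determined by its final profile together with the
positions and strengths of its shocks. If the linearly degenerate fields are in
involution, as in gas dynamics, the final profile also bounds all earlier shocks.
Hence a shock free profile comes from at most one initial datum, and we
characterize when it comes from one. For $n\le3$, the involution condition is
necessary as well as sufficient for this backward uniqueness.
\end{abstract}

\section{Introduction}

This paper is about \emph{inverse designs} for systems of conservation laws, that
is, about the set of all initial data whose entropy solution takes an assigned
profile at an assigned time. We prove that, for all genuinely nonlinear systems
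and for the Euler equations of gas dynamics, a profile without shocks comes from
at most one initial datum of small total variation.

Shocks erase information. For a scalar law with strongly convex flux, this loss
can always be read off the final profile. Colombo and Perrollaz~\cite{CP} describe
all inverse designs in this case and show that a nonempty one is a singleton
exactly when the profile is continuous. Colombo, Perrollaz and Sylla~\cite{CPS},
whose work is our starting point, extend the description to $x$-dependent fluxes.
See also~\cite{AT,EZ,LZ}. These works rest on variational formulas or on
explicitly known backward characteristics, and a general system has neither.

For systems, the literature deals with attainable sets in the Temple~\cite{AC} and
triangular~\cite{ADGR} cases, with boundary controllability~\cite{BCoc,Glass}, and
with the reconstruction of a gas flow from its leading shock~\cite{CLPZ}. In
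particular, \cite{BCoc} proves that dense sets of shocks persist in a class of
$2\times2$ systems defined by a sign condition on wave interactions. For a general
$n\times n$ system it was not known, to our knowledge, whether even a smooth
profile can come from two different data. The obstacle is that interactions create
new rarefactions, and these can cancel a shock completely. A solution might thus
form shocks, lose information in them, and be smooth again at the final time.
Weak--strong uniqueness does not exclude this, since the relative entropy
inequality only works forward in time.

\smallskip

To be precise, we deal with
\begin{equation}\label{CL}\tag{\textbf{CL}}
\partial_t u+\partial_x f(u)=0,\qquad u(0,x)=u_o(x),\qquad
(t,x)\in\R_+\times\R,
\end{equation}
where $f$ is a $\mathbf{C}^\infty$ map from a neighborhood of $0\in\R^n$ to
$\R^n$. Call $\lambda_i$, $r_i$, $l_i$ the eigenvalues and the right and left
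eigenvectors of $Df$, with $l_i\cdot r_j=\delta_{ij}$. We always assume
\begin{align}
\label{SH}\tag{\textbf{SH}}
\textbf{Strict Hyperbolicity:}&\quad \lambda_1<\dots<\lambda_n\,;\\
\label{LF}\tag{\textbf{LF}}
\textbf{Lax Fields:}&\quad \{1,\dots,n\}=\cG\cup\cL,\quad
\nabla\lambda_i\cdot r_i\equiv
\begin{cases}1& i\in\cG,\\ 0& i\in\cL.\end{cases}
\end{align}
Some results also require that, near the origin,
\begin{equation}\label{INV}\tag{\textbf{INV}}
\textbf{Involution:}\quad l_k\cdot[r_i,r_j]=0
\quad\text{for all } i,j\in\cL,\ k\in\cG,
\end{equation}
where $[r_i,r_j]=Dr_j\,r_i-Dr_i\,r_j$. This is automatic if at most one field is
linearly degenerate. It thus covers all $2\times2$ systems
satisfying~\eqref{SH}--\eqref{LF}, and the full Euler system for a polytropic gas
near any state away from vacuum.

Let $S$ be the semigroup generated by~\eqref{CL} and fix a small $\delta>0$. Set
\[
\cD_\delta=\{u_o\in\Lone(\R;\R^n)\colon \mathrm{TV}(u_o)\le\delta\},\qquad
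\cI_T(w)=\{u_o\in\cD_\delta\colon S_Tu_o=w\}.
\]
We prove two estimates. Let $J(w)$ be the size of the largest jump in $w$, contact
discontinuities being disregarded. Under~\eqref{INV},
\begin{equation}\label{eq:first}
t\,J(S_tu_o)\le C\,T\,J(S_Tu_o)\qquad\text{for } 0<t\le T .
\end{equation}
So a single shock can be cancelled, but a solution that has a shock at a positive
time has shocks forever after. Next, let $\sigma_u(t,x)$ be the strength of the
shock of $u$ at $(t,x)$. With or without~\eqref{INV}, any two solutions satisfy
\begin{equation}\label{eq:second}
\|u(0)-v(0)\|_{\Lone}\le C\,\|u(T)-v(T)\|_{\Lone}
+C\int_0^T\sum_{x\in\R}\bigl|\sigma_u^2-\sigma_v^2\bigr|(t,x)\,dt .
\end{equation}
Together, they yield backward uniqueness, a stability estimate for the
reconstruction of the initial datum, and a bound on the diameter of every inverse
design.

The proof of~\eqref{eq:first} follows the distance between two characteristics, as
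in the decay estimates of Glimm and Lax~\cite{GL}, Bressan and
Colombo~\cite{BCol}, and Bianchini and Caravenna~\cite{BCar}. In those estimates
the error is an amount of interaction, on which the final profile gives no direct
information. Here the error is a small multiple of the oscillation being
estimated, and an induction on scales removes it. The proof of~\eqref{eq:second}
uses the averaged matrix approach of Hu and LeFloch~\cite{HL,LeF} to the forward
stability theory of Bressan, Liu and Yang~\cite{BLY}. We combine it with a simple
form of Liu's wave tracing~\cite{Liu}, in the spirit of the Lagrangian
representation of~\cite{BM}. Backward characteristics are modeled on
those of Dafermos~\cite[Chapter~10]{Daf}.

\smallskip

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:ext} states the main
results, and Section~\ref{sec:pec} shows what fails without~\eqref{INV}.
Section~\ref{sec:proofs} contains the proofs.

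\section{Notations and Definitions}\label{sec:def}

Constants denoted by $C$, or implied by $O(\cdot)$, depend only on $f$. Every
statement is understood to hold for all $\delta$ below a threshold that depends
only on $f$. We fix $\hat\lambda>\lambda_n(0)$ and a number $\Lambda\ge1$ larger
than $|\hat\lambda|$ and than all $|\lambda_i(0)|$. The integral curve of $r_i$
through $u$ is $s\mapsto\cR_i(s)u$.

A \emph{solution} is a map $u(t)=S_tu_o$ with $u_o\in\cD_\delta$. We rely on the
following known facts.
\begin{enumerate}[\bf(S1)]
\item $S$ is an $\Lone$-Lipschitz semigroup. Its domain contains all $\Lone$
functions of sufficiently small variation, and $S_t\cD_\delta\subseteq
\cD_{C\delta}$. Its orbits are the limits of front tracking
approximations~\cite[Chapters~7--8]{Br}.
\item A solution is locally $\BV$ in $(t,x)$. There are countably many Lipschitz
curves such that, for a.e.~$t$, every jump of $u(t)$ lies on one of them and is a
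Lax shock or a contact discontinuity, with the speed of that curve.
See~\cite[Chapter~10]{Br} and~\cite[Section~2]{BDL}.
\item An $\Lone$-continuous weak solution with values in the domain of $S$, whose
approximate jumps are all Lax shocks or contact discontinuities, is an orbit of
$S$~\cite[Theorem~1.1]{BDL}.
\end{enumerate}
Two Lipschitz curves have the same slope a.e.~where they meet. Hence, along
\emph{any} Lipschitz curve $\gamma$ and for a.e.~$t$, the states
$u(t,\gamma(t)\pm)$ either coincide or form a shock or a contact discontinuity
with speed $\dot\gamma(t)$. We set $\sigma_u(t,x)=|u(t,x+)-u(t,x-)|$ at shocks,
and $\sigma_u=0$ at all other points.

\begin{definition}
A profile $w$ is \emph{shock free} in an open interval $I$ if, for all $x\in I$,
the Riemann problem with data $w(x-),w(x+)$ is solved by contact discontinuities
alone. When $I=\R$ we do not mention it.
\end{definition}

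\noindent In particular, continuous profiles are shock free.

Assume~\eqref{INV}. By Frobenius' Theorem there is a smooth submersion $y$, with
values in $\R^{\#\cG}$, such that $\ker Dy=\mathrm{span}\{r_i\colon i\in\cL\}$. If
$\cL=\emptyset$, one can take $y(u)=u$. In gas dynamics, $y$ is the pair formed by
velocity and pressure. For $k\in\cG$ we can write $l_k=\ell_k\,Dy$, and the row
vectors $\ell_k(u)$ form a basis. If a Riemann problem with data
$u^\pm=O(\delta)$ has waves of sizes $s_1,\dots,s_n$, then
$y(u^+)-y(u^-)=\sum_{k\in\cG}s_k\,\bigl(Dy\,r_k(0)+O(\delta)\bigr)$. Therefore
\begin{equation}\label{eq:y}
C^{-1}\sum_{k\in\cG}|s_k|\le|y(u^+)-y(u^-)|\le C\sum_{k\in\cG}|s_k| ,
\end{equation}
and $w$ is shock free if and only if $y(w)$ is continuous. Define the largest jump
and the mean oscillation at scale $h$ by
\begin{align*}
J(w;I)&=\sup_{x\in I}\,\bigl|y(w(x+))-y(w(x-))\bigr|,\\
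\omega_w(h;I)&=\sup_{I'}\ \frac1{h^2}\int_{I'}\!\int_{I'}
\bigl|y(w(\xi))-y(w(\xi'))\bigr|\,d\xi\,d\xi' ,
\end{align*}
where $I'$ ranges over the subintervals of $I$ of length $h$. Since $w\in\BV$,
\begin{equation}\label{eq:omegaJ}
\limsup_{h\to0}\omega_w(h;I)\le J(w;I).
\end{equation}
Finally, for $T>0$ and $I=\oi{x_1,x_2}$, possibly unbounded, we set
\[
\Delta_t=\oi{x_1+2\Lambda(T-t),\,x_2-2\Lambda(T-t)},\qquad
\Delta=\{(t,x)\colon 0<t<T,\ x\in\Delta_t\}.
\]

\section{Extensions from Scalar Equations to Systems}\label{sec:ext}

The first result says that the regularity of the final profile propagates backward
along every entropy solution.

\begin{theorem}\label{th:osc}
Let~\eqref{SH}, \eqref{LF} and~\eqref{INV} hold. Let $u$ be a solution, $T>0$ and
$w=u(T)$. Fix $x\in\R$ and set $I=\oi{x-2\Lambda T,x+2\Lambda T}$. Then, for all
$t,h\in\mathopen]0,T]$,
\begin{equation}\label{eq:osc}
t\osc_{\oi{x-h,x+h}}y(u(t))\le C\,\bigl(h+T\,\omega_w(h;I)\bigr).
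\end{equation}
In particular,
\begin{equation}\label{eq:jump}
t\,\bigl|y(u(t,x+))-y(u(t,x-))\bigr|\le C\,T\,J(w;I).
\end{equation}
\end{theorem}

\noindent We prove it in \S~\ref{ss:osc}. The factor $T/t$ is the right one, as
the sawtooth solutions to Burgers' equation show.

The second result identifies the information that a solution loses. It does not
need~\eqref{INV}.

\begin{theorem}\label{th:id}
Let~\eqref{SH} and~\eqref{LF} hold. Let $u,v$ be solutions, $T>0$ and $I$ an open
interval. Then, for all $t\in[0,T]$,
\begin{equation}\label{eq:id}
\|u(t)-v(t)\|_{\Lone(\Delta_t)}\le C\,\|u(T)-v(T)\|_{\Lone(I)}
+C\int_0^T\sum_{x\in\Delta_s}\bigl|\sigma_u^2-\sigma_v^2\bigr|(s,x)\,ds .
\end{equation}
If~\eqref{CL} has a smooth entropy $\eta$ with positive definite Hessian, the same
holds with $\sigma$ replaced by the cube root of the rate at which the shock
dissipates $\eta$. The constants then depend also on $\eta$.
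\end{theorem}

\noindent We prove it in \S~\ref{ss:id}. A $\BV$ solution dissipates entropy only
at its shocks. So Theorem~\ref{th:id} provides coordinates on every inverse
design.

\begin{corollary}
Let~\eqref{SH} and~\eqref{LF} hold, and let $\eta$ be as above, with entropy flux
$\psi$. For every $w$, the map that sends $u_o\in\cI_T(w)$ to the measure
$\partial_t\eta(u)+\partial_x\psi(u)$ on $\oi{0,T}\times\R$ is injective.
\end{corollary}

We now come to backward uniqueness. Call $S^-$ the semigroup generated by the flux
$-f$.

\begin{theorem}\label{th:main}
Let~\eqref{SH}, \eqref{LF} and~\eqref{INV} hold, and fix $T>0$.
\begin{enumerate}[\bf(a)]
\item If two solutions coincide at time $T$ on an open interval $I$, and their
common profile is shock free in $I$, then they coincide in $\Delta$.
\item If $w$ is shock free, then $\cI_T(w)$ is either empty or equal to
$\{S_T^-w\}$.
\item If $w$ is shock free and so small that $S^-_Tw\in\cD_\delta$, the following
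are equivalent:
\begin{enumerate}[\bf(1)]
\item $\cI_T(w)\ne\emptyset$;
\item $S_TS_T^-w=w$;
\item $S_t^-w$ is shock free for all $t\in[0,T\mathclose[$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The reconstruction is stable under errors in the final profile.

\begin{corollary}\label{cor:stab}
Let~\eqref{SH}, \eqref{LF} and~\eqref{INV} hold. Let $u_o\in\cI_T(w)$,
$v_o\in\cD_\delta$ and $e=\|S_Tv_o-w\|_{\Lone}$. Then, for all
$h\in\mathopen]0,T]$,
\begin{equation}\label{eq:stab}
\|u_o-v_o\|_{\Lone}\le C\,e+C\,\delta\,T\,\vartheta\,
\log\Bigl(2+\frac\delta\vartheta\Bigr),\qquad\text{where}\quad
\vartheta=\frac hT+\omega_w(h)+\frac eh\,.
\end{equation}
In particular, if $J(w)>0$, the $\Lone$ diameter of $\cI_T(w)$ is at most
$C\,\delta\,T\,J(w)\log\bigl(2+\delta/J(w)\bigr)$.
\end{corollary}

\noindent Both statements are proved in \S~\ref{ss:main}. If $y(w)$ is Lipschitz
continuous, the choice $h=\sqrt e$ gives an error of order $\sqrt e\,|\log e|$ as
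$e\to0$. No regularity is required of $S_Tv_o$.

\section{Peculiarities of Systems}\label{sec:pec}

When~\eqref{INV} fails, two colliding contact discontinuities can annihilate a
shock and leave no shock behind.

\begin{theorem}\label{th:ce}
Let~\eqref{SH} and~\eqref{LF} hold with $\#\cG=1$, and let~\eqref{INV} fail in
every neighborhood of the origin. Then for every $T>0$ there is a shock free
profile $w$ such that $\cI_T(w)$ is uncountable. Some of the solutions reaching
$w$ have a shock at all times $t<T/2$ and none after.
\end{theorem}

\noindent We prove it in \S~\ref{ss:ce}. An example is
$f(u)=(-u_1,\ \frac12u_2^2+u_1u_3,\ u_3)$. Here $\cG=\{2\}$,
$r_1=(1,-\frac{u_3}{1+u_2},0)$, $r_3=(0,\frac{u_1}{1-u_2},1)$ and
$[r_1,r_3](0)=2\,r_2$.

If $n\le3$, condition~\eqref{INV} can fail only when $\#\cG=1$. Hence:

\begin{corollary}
Let~\eqref{SH} and~\eqref{LF} hold with $n\le3$. The inverse designs of all shock
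free profiles have at most one element if and only if~\eqref{INV} holds.
\end{corollary}

We do not settle whether~\eqref{INV} is necessary when $\#\cG\ge2$. Nor do we
characterize the attainable profiles that contain shocks.

\section{Proofs}\label{sec:proofs}

\subsection{Paths and Characteristics in Front Tracking}

Fix a solution $u$ and $T>0$. We use the approximations $u^\eps$
of~\cite[Chapter~7]{Br}, along a sequence $\eps\to0$. They are piecewise constant
with finitely many straight fronts, their sup norm and total variation are at most
$C\delta$, and $u^\eps(t)\to u(t)$ in $\Lone$ for all $t$. Rarefaction fronts
travel at the characteristic speed of their right state. We choose the arbitrarily
small changes of speed that prevent multiple collisions to be increases. The
construction then has the following properties.
\begin{enumerate}[\bf(F1)]
\item A front of family $i\le n$ is a shock, a contact discontinuity, or a
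rarefaction front of strength at most $C\eps$. Its speed $s$ and its side states
satisfy $\lambda_i(u^+)\le s\le\lambda_i(u^-)+C\eps$.
\item Two fronts, of strengths $\sigma'$ and $\sigma''$, enter each interaction
point. There, the total strength of each family grows by at most
$C\sigma'\sigma''$. The sum of all these products is at most $C\delta^2$. At most
one front of each family leaves the point, with one exception: if two physical
fronts meet, and the resulting Riemann problem has a rarefaction of a family
different from theirs, this rarefaction may be split into a \emph{fan} of fronts.
\item Nonphysical fronts, which we assign to the family $n+1$, travel at speed
$\hat\lambda$ and have total strength at most $\eps$ at each time. Crossing a
front of strength $\sigma$ multiplies the strength of a nonphysical front by
$1+O(\sigma)$.
\end{enumerate}
A \emph{$k$-curve} is a Lipschitz curve with slope $\lambda_k(0)+O(\delta)$. We
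often use the following \emph{transversality}: relative to a $k$-curve, the fronts
of any given other family have a speed of fixed sign and of modulus at least
$1/C$.

\begin{lemma}\label{lem:paths}
There is a finite set of weighted polygonal lines, called \emph{paths}, each made
of consecutive fronts of a single family, such that the strength of any front is
at most the total weight of the paths running along it. The total weight of all
paths is at most $C\delta$, and that of the nonphysical ones is at most $2\eps$.
\end{lemma}

\begin{proof}
At $t=0$, start a path on each front, with the strength of the front as weight. At
an interaction, continue the incoming physical paths along the outgoing front of
their family, which is unique by~(F2), or stop them if there is none. If an
outgoing physical front is stronger than the weight it inherits, start a new path
carrying the difference. By~(F2) the total weight is at most $C\delta$.

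Each nonphysical front, followed until time $T$, is also taken as a path. It meets
each physical path at most once, so by~(F3) its strength varies at most by a
factor $2$. We give it twice its final strength as weight.
\end{proof}

Once a family $k$ is fixed, $m(E)$ denotes the total weight of the paths of
families \emph{other than $k$} that meet a set $E\subset\R^2$. The part due to
nonphysical paths is $m^*(E)$. Oscillations of $u^\eps$ refer to the states it
takes in the open regions between fronts, within the strip $0<t<T$.

\begin{lemma}\label{lem:char}
Let $k\in\cG$. From each point $(\bar t,\bar x)$ with $0<\bar t\le T$ there issues
a polygonal $k$-curve $a$ on $[0,\bar t]$, called a \emph{backward
characteristic}. It carries a piecewise constant state $U(t)$, which is a state of
$u^\eps$ adjacent to $(t,a(t))$ and equals $u^\eps(t,a(t)-)$ for all but finitely
many $t$. Moreover:
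\begin{enumerate}[\rm(i)]
\item $|\dot a-\lambda_k(U)|\le C\eps$. Two backward characteristics that meet
coincide at all earlier times.
\item If $E$ is the arc of $a$ over $[s,s']$, the variation of $U$ on $[s,s']$ is
at most $C\,m(E)$.
\item If~\eqref{INV} holds and $y(u^\eps)$ oscillates by at most $M$ on a
neighborhood of $E$, then
\[
\bigl|\ell_k(U(s))\cdot\bigl(y(U(s'))-y(U(s))\bigr)\bigr|
\le C\,M\,m(E)+C\,m^*(E).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
At most two fronts reach a point $P$ from below, and their families do not
increase from left to right. Consider the sector below $P$ that lies to the right
of the fronts of family $>k$ and to the left of the others. Let $U$ be its state.
Leave $P$ backward with speed $\lambda_k(U)$, unless the sector is bounded on the
right by a faster $k$-front, in which case follow that front. Repeat the rule upon
reaching another front or an interaction point.

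A front of another family is met at most once. By~(F1), an interior point of a
$k$-front can be reached only from the left, and the front is then followed to its
lower end. So the construction takes finitely many steps. The rule depends on $P$
alone, and (i) follows from this and from~(F1).

Let now $P=(t,a(t))$ with $t<\bar t$, and let $u_l=u^\eps(t,a(t)-)$. The state
$U(t)$ is reached from $u_l$ by crossing incoming fronts of families $>k$. The
state $U(t+)$ is reached from $u_l$ by crossing the outgoing fronts slower than
$\dot a(t+)$, whose families are $\le k$. Suppose that the last of these is a
$k$-front. By~(F1) its speed is at least $\lambda_k(U(t+))$. Hence
$\dot a(t+)>\lambda_k(U(t+))$, so that $a$ runs along a second outgoing $k$-front.
By~(F2), these $k$-fronts belong to a fan of strength at most $C\sigma'\sigma''$,
and neither incoming front is of family $k$. In all cases, the fronts crossed have
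total strength at most $C\,m(P)$. A path of family other than $k$ meets $a$ at
most once, and (ii) follows.

For (iii), we first check that
\begin{equation}\label{eq:onejump}
\bigl|\ell_k(U(t))\cdot\bigl(y(U(t+))-y(U(t))\bigr)\bigr|
\le C\,M\,m(P)+C\,m^*(P).
\end{equation}
Contact discontinuities do not change $y$, and nonphysical fronts contribute at
most $C\,m^*(P)$. A front or a fan of a family $j\in\cG\setminus\{k\}$ has
strength $\sigma\le CM$ by~\eqref{eq:y}. Its side states are within $C\,m(P)$ of
$U(t)$, and $\ell_k\,Dy\,r_j=0$. So it contributes $O(\sigma\,m(P))$. If a
$k$-fan is produced, then by~\eqref{eq:y} the incoming fronts are not both contact
discontinuities, whence $\sigma'\sigma''\le C\,M\,m(P)$. This
proves~\eqref{eq:onejump}.

Let $U_0,\dots,U_p$ be the successive values of $U$ on $[s,s']$, and set
$y_j=y(U_j)$. Then
\[
\ell_k(U_0)\cdot(y_p-y_0)=\sum_{j=1}^p\ell_k(U_{j-1})\cdot(y_j-y_{j-1})
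-\sum_{j=1}^p\bigl(\ell_k(U_j)-\ell_k(U_{j-1})\bigr)\cdot(y_p-y_j).
\]
Bound the first sum by~\eqref{eq:onejump} and the second by~(ii).
\end{proof}

\begin{lemma}\label{lem:states}
Let~\eqref{INV} hold and $k\in\cG$. Let $t$ be a time without interactions,
$a\le b$, $U^a=u^\eps(t,a-)$, $U^b=u^\eps(t,b-)$ and $V=m(\{t\}\times[a,b])$. If
$y(u^\eps(t))$ oscillates by at most $M$ on a neighborhood of $[a,b]$, then
$|U^b-U^a|\le C\,(M+V)$ and
\[
\lambda_k(U^b)-\lambda_k(U^a)
=\ell_k(U^a)\cdot\bigl(y(U^b)-y(U^a)\bigr)+O(M^2+V).
\]
\end{lemma}

\begin{proof}
We may assume $M\le1$. The $k$-Riemann invariants change by $O(\sigma^3)$ across a
$k$-front of strength $\sigma$, and here $\sigma\le CM$. So they change by
$O(M^2+V)$ between $U^a$ and $U^b$. Hence $U^b=\cR_k(s)U^a+O(M^2+V)$ for some
$s=O(\delta)$. Applying $y$, we find $|s|\le C(M+V)$. Both
$\lambda_k(U^b)-\lambda_k(U^a)$ and $\ell_k(U^a)\cdot(y(U^b)-y(U^a))$ then equal
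$s+O(M^2+V)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:osc}}\label{ss:osc}

By translation and scaling we take $x=0$ and $T=1$, so that
$I=\oi{-2\Lambda,2\Lambda}$. Write $\omega=\omega_w(h;I)$ and
$\theta_o=h+48\,\omega$.

\paragraph{The grid.}
Consider all the intervals $\oi{-2\Lambda+jh/2,\,-2\Lambda+jh/2+h/4}$,
$j=0,\dots,p$, contained in $I$. The averages of $y(w)$ on two consecutive ones
differ by at most $16\,\omega$. In each of them, $y(w)$ is within $16\,\omega$ of
its average on a set of positive measure. Along a subsequence,
$u^\eps(1)\to w$ a.e. So we can choose a point $\xi_j$ in each interval such that
no $(1,\xi_j)$ lies on a front and, for small $\eps$,
\begin{equation}\label{eq:grid}
\bigl|y(u^\eps(1,\xi_j))-y(u^\eps(1,\xi_i))\bigr|
\le 4\,\theta_o\,|\xi_j-\xi_i|/h\qquad\text{for all } i,j .
\end{equation}
This is all that we use about $w$.

\paragraph{The scales.}
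Let $d(t,x)=t-|x|/(2\Lambda)$ and $\cK=\{(t,x)\colon t\le1,\ d>0\}$. For
$\theta\ge\theta_o$, define on $\cK$ an amplitude $\mu$ and a length $\rho$ by
\[
\mu=\frac\theta d\,,\qquad \rho=h+\theta\,\frac{1-t}{1-t+d}\,.
\]
Since $d\le1-t+d\le1$, we have
\begin{equation}\label{eq:w1}
\theta\le\mu,\qquad h+\theta\,(1-t)\le\rho\le2\theta=2\mu d,\qquad
|\nabla\rho|\le C\mu .
\end{equation}
Along a curve with slope at most $\Lambda$ in modulus, $\dot d\ge1/2$. So $\mu$
and $\rho$ do not increase along it, and $\mu(s)\le\theta/(d(t_1)+(s-t_1)/2)$ for
$t_1\le s\le1$. This gives
\begin{equation}\label{eq:w2}
(s-t_1)\,\mu(s)\le2\rho(t_1),\qquad
\int_{t_1}^s\mu^2\,dt\le2\,\mu(t_1)\,\rho(t_1).
\end{equation}
Let $B_N(P)$ be the part of the open square with center $P$ and half side
$N\rho(P)$ that lies in $0<t\le1$. If $\mu(P)\le\sqrt\delta$ and $\delta$ is small
in terms of $N$, then~\eqref{eq:w1} shows that
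\begin{equation}\label{eq:w3}
d,\ \mu,\ \rho\ \text{ vary on } B_N(P)
\text{ at most by a factor } 1+CN\sqrt\delta .
\end{equation}

For a constant $K\ge1$ to be chosen, consider the property
\begin{equation}\label{O}\tag{$\mathbf{O}_\theta$}
\osc_{B_1(P)}y(u^\eps)\le K\mu(P)\qquad\text{for all } P\in\cK .
\end{equation}
It is trivial for $\theta\ge1$. We show that $(\mathbf{O}_{2\theta})$
implies~\eqref{O} for every $\theta\ge\theta_o$. Below, $C'$ denotes constants
that may depend on $K$ and $N$, while $C$ does not. We take $\delta$ small in
terms of $K$ and $N$, and $\eps$ small in terms of $K$, $N$ and $h$. In the end,
$K$ and all the values of $N$ that we use depend on $f$ only.

Assume $(\mathbf{O}_{2\theta})$. Since $\rho$ increases with $\theta$, \eqref{O}
holds with $2K$ in place of $K$. By~\eqref{eq:w3} and a covering of $B_N(P)$,
\begin{equation}\label{eq:apriori}
\osc_{B_N(P)}y(u^\eps)\le C'\mu(P)\qquad\text{whenever }\mu(P)\le\sqrt\delta .
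\end{equation}
Fix $k\in\cG$. For two backward characteristics $a\le b$ with states $U^a$ and
$U^b$, write $y^a=y(U^a)$ and $\ell^a=\ell_k(U^a)$, and likewise for $b$. Set
\[
z=b-a,\qquad g=\ell^a\cdot(y^b-y^a),
\]
and evaluate $d$, $\mu$, $\rho$ along $a$. The key fact is that $z$ is nearly
affine, with an error that does not involve $K$.

\begin{lemma}\label{lem:two}
Assume $(\mathbf{O}_{2\theta})$. Let $(t_1,a(t_1))\in\cK$,
$\mu(t_1)\le\sqrt\delta$, and $z\le N\rho$ on $[t_1,t_2]$. Then
\[
\bigl|z(t)-z(t_2)+(t_2-t)\,g(t_2)\bigr|\le\rho(t)
\qquad\text{for all } t\in[t_1,t_2].
\]
\end{lemma}

\begin{proof}
It suffices to take $t=t_1$. Let $s_0=t_1$ and
$s_{j+1}=\min\{s_j+\rho(s_j),t_2\}$. Let $E_j$ be the closed region between $a$
and $b$ over $[s_j,s_{j+1}]$, and set $\mu_j=\mu(s_j)$, $m_j=m(E_j)$,
$m_j^*=m^*(E_j)$. By~\eqref{eq:apriori}, $y(u^\eps)$ oscillates by at most
$C'\mu_j$ on a neighborhood of $E_j$.

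By transversality, a path of family other than $k$ that lies between $a$ and $b$
at time $s$ has left this strip for good by time $s+CN\rho(s)$. By~\eqref{eq:w3},
it meets at most $C'$ of the sets $E_j$. Hence
\begin{equation}\label{eq:summ}
\sum_j m_j\le C'\delta,\qquad \sum_j m_j^*\le C'\eps .
\end{equation}
Lemma~\ref{lem:states} and Lemma~\ref{lem:char}(i) give
$|\dot z-g|\le C'(\mu^2+m_j+\eps)$ a.e.~on $[s_j,s_{j+1}]$. So, by~\eqref{eq:w2}
and~\eqref{eq:summ},
\begin{equation}\label{eq:zg}
\int_{t_1}^{t_2}|\dot z-g|\,dt\le C'\bigl(\sqrt\delta\,\rho(t_1)+\eps\bigr).
\end{equation}

Fix $s\in[s_j,s_{j+1}]$ and let $\langle\cdot\rangle$ denote increments from $s_j$
to $s$. Then
\[
\langle g\rangle=\langle\ell^a\rangle\cdot(y^b-y^a)(s)
+\ell^b(s_j)\cdot\langle y^b\rangle-\ell^a(s_j)\cdot\langle y^a\rangle
+(\ell^a-\ell^b)(s_j)\cdot\langle y^b\rangle .
\]
By Lemma~\ref{lem:char}, the first three terms are bounded by
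$C'(\mu_jm_j+m_j^*)$. In the last one, Lemma~\ref{lem:states} and
Lemma~\ref{lem:char}(ii) give
\[
|\ell^a-\ell^b|\le C'(\mu_j+m_j),\qquad
|\langle y^b\rangle|\le C'\min\{\mu_j,m_j\}.
\]
Thus $|\langle g\rangle|\le C'(\mu_jm_j+m_j^*)$. Using
$\mu_j\le2\mu(s_{j+1})$, \eqref{eq:w2} and~\eqref{eq:summ}, we get
\[
\int_{t_1}^{t_2}|g-g(t_2)|\,dt
\le C'\sum_j(s_{j+1}-t_1)\,(\mu_jm_j+m_j^*)
\le C'\bigl(\delta\,\rho(t_1)+\eps\bigr).
\]
Add this to~\eqref{eq:zg} and recall that $\rho\ge h$.
\end{proof}

Call $a_j$ the backward characteristic from $(1,\xi_j)$. By~\eqref{eq:grid}, any
pair of these satisfies
\begin{equation}\label{eq:top}
|g(1)|\le C\,\theta\,z(1)/h .
\end{equation}
In the next three claims, $P=(t,x)\in\cK$, and $d_o,\mu_o,\rho_o$ are the values
of $d,\mu,\rho$ at $P$.

\paragraph{Claim 1: If $t<1$ and $\mu_o\le\sqrt\delta/2$, then for some $j$}
\[
a_j(t)\le x<a_{j+1}(t)\qquad\text{and}\qquad a_{j+1}(t)-a_j(t)\le C\rho_o .
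\]
We have $|x|=2\Lambda(t-d_o)$ and $h\le\theta<d_o$. So
$a_0(t)\le-2\Lambda t+h<x$, and likewise $a_p(t)>x$. Choose $j$ with
$a_j(t)\le x<a_{j+1}(t)$, and take $a=a_j$, $b=a_{j+1}$. For $s\in[t,1]$, the
interval $[a(s),b(s)]$ contains a point within $\Lambda(s-t)$ of $x$. At that
point $d\ge d_o$, so $d(s,a(s))\ge d_o-z(s)$.

The inequalities $d\ge d_o/2$ and $z\le N\rho$, with $N>1$, hold strictly at
$s=1$. Let $t_1\in[t,1]$ be the least time such that both hold on $[t_1,1]$. On
this interval, Lemma~\ref{lem:two}, \eqref{eq:top} and~\eqref{eq:w1} give
\[
z(s)\le h+C\theta\,(1-s)+\rho(s)\le C\rho(s)\le C\sqrt\delta\,d_o ,
\]
with $C$ independent of $N$. If we choose $N>C$, both inequalities are strict on
$[t_1,1]$. Hence $t_1=t$ and $z(t)\le C\rho(t,a(t))$. We conclude
by~\eqref{eq:w3}.

\paragraph{Claim 2: If $t<1$, $\mu_o\le\sqrt\delta/4$, $x<x'\le x+\rho_o$, and
$(t,x)$, $(t,x')$ lie on no front, then}
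\[
\bigl|y(u^\eps(t,x'))-y(u^\eps(t,x))\bigr|\le C\mu_o .
\]
Claim~1, applied at $x$ and at $x'$, provides two of the $a_j$, say $a$ and $b$,
with $a(t)\le x<x'<b(t)$ and $z(t)\le C_1\rho_o$, where $C_1$ depends only on $f$.
Let $\tau=c\,\rho_o/\mu_o$, so that $\tau\le2c\,d_o$. By~\eqref{eq:w1} we can fix
$c>0$, depending only on $f$, with the following property. Along any $k$-curve
through a point of $\{t\}\times[a(t),b(t)]$, the functions $d,\mu,\rho$ stay
within a factor $2$ of $d_o,\mu_o,\rho_o$ during the time interval
$W=[t-\tau,\min\{1,t+\tau\}]$.

Take $N>C_1+4$. Let $[t_1,t_2]\subseteq W$ be the largest interval containing $t$
on which $z\le N\rho_o$. By Lemma~\ref{lem:two}, on $[t_1,t_2]$ the function $z$
is within $2\rho_o$ of $s\mapsto z(t_2)+(s-t_2)\,g(t_2)$. One of three cases
occurs.
\begin{itemize}
\item $z(t_2)\ge(C_1+4)\rho_o$. Then $g(t_2)\ge0$.
\item $z(t_2)<(C_1+4)\rho_o$ and $t_2=t+\tau$. Since $z(t_2)\ge0$, we get
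$\tau\,g(t_2)\ge-(C_1+2)\rho_o$.
\item $z(t_2)<(C_1+4)\rho_o$ and $t_2=1$. Then $\rho_o\le2h$, and~\eqref{eq:top}
gives $|g(t_2)|\le C\theta$.
\end{itemize}
In each case $g(t_2)\ge-C\mu_o$. Hence $z\le C\rho_o$ on $[t_1,t]$, with $C$
independent of $N$. Choosing $N>C$, we obtain $t_1=t-\tau$.

The backward characteristics from $(t,x)$ and $(t,x')$ remain ordered and between
$a$ and $b$. So their distance lies in $[0,N\rho_o]$ during $[t-\tau,t]$.
Lemma~\ref{lem:two}, applied to them, yields
\[
\tau\,\bigl|\ell_k(u^\eps(t,x))\cdot
\bigl(y(u^\eps(t,x'))-y(u^\eps(t,x))\bigr)\bigr|\le(N+2)\,\rho_o .
\]
This holds for every $k\in\cG$, and $N$ depends only on $f$. Claim~2 follows.

\paragraph{Claim 3: \eqref{O} holds.}
The total oscillation of $y(u^\eps)$ is $O(\delta)$, so we may assume
$\mu_o\le\sqrt\delta/8$. Choose a time $s\in\oi{t-2\rho_o,t-\rho_o}$ without
interactions. By Claim~2 and~\eqref{eq:w3}, $y(u^\eps(s,\xi))$ stays within
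$C\mu_o$ of a constant $\bar y$ for $|\xi-x|\le5\Lambda\rho_o$.

Let $P'\in B_1(P)$ lie on no front, and let $k\in\cG$. Follow the backward
characteristic from $P'$ down to time $s$. Lemma~\ref{lem:char}(iii),
\eqref{eq:apriori} and $\ell_k(U)=\ell_k(0)+O(\delta)$ give
\[
\bigl|\ell_k(0)\cdot\bigl(y(u^\eps(P'))-\bar y\bigr)\bigr|
\le C\mu_o+C'\delta\,\mu_o+C\eps\le C\mu_o ,
\]
because $\mu_o\ge h$. Hence $y(u^\eps)$ oscillates on $B_1(P)$ by at most
$C\mu_o$, with $C\ge1$ independent of $K$. We take this constant as $K$.

\paragraph{Conclusion.}
By descending induction on $\theta=2^j\theta_o$, property
$(\mathbf{O}_{\theta_o})$ holds for all small $\eps$. At $P=(t,0)$ we have $d=t$
and $\rho\ge h$. So $y(u^\eps(t))$ oscillates by at most $K\theta_o/t$ on
$\oi{-h,h}$. Letting $\eps\to0$ gives~\eqref{eq:osc}. Letting $h\to0$ and
using~\eqref{eq:omegaJ} gives~\eqref{eq:jump}. \qed

\subsection{Proof of Theorem~\ref{th:id}}\label{ss:id}

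We first pass to the limit in the paths. Let $\Gamma$ be the locally compact space
of triples $(\gamma,\alpha,\beta)$, where $\gamma\colon[0,T]\to\R$ is
$\Lambda$-Lipschitz and $0\le\alpha\le\beta\le T$. We write $\tilde D$ for the
diffuse (absolutely continuous plus Cantor) part of a derivative.

\begin{lemma}\label{lem:lag}
For each solution $u$ there are positive measures $\pi^u_1,\dots,\pi^u_n$ on
$\Gamma$, of mass at most $C\delta$, with the following properties.
\begin{enumerate}[\rm(i)]
\item If $(\gamma,\alpha,\beta)$ is in the support of $\pi_k^u$, then $\gamma$ is
a $k$-curve on $[\alpha,\beta]$ and
\[
\lambda_k\bigl(u(t,\gamma(t)+)\bigr)\le\dot\gamma(t)\le
\lambda_k\bigl(u(t,\gamma(t)-)\bigr)\qquad\text{for a.e. } t\in[\alpha,\beta].
\]
\item Let $\nu_k^t$ be the image under $\gamma\mapsto\gamma(t)$ of the restriction
of $\pi_k^u$ to $\{\alpha\le t\le\beta\}$, and let $\nu^t=\sum_k\nu^t_k$. For
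a.e.~$t$, we have $|Du(t)|\le C\nu^t$ and
$|l_k(u(t))\cdot\tilde Du(t)|\le C\nu_k^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend each path by constants outside its time interval $[\alpha,\beta]$. The
weighted $k$-paths of $u^\eps$ then define a measure on $\Gamma$. Let $\pi_k^u$ be
the vague limit of these measures along a subsequence.

(i) A point in the support of $\pi^u_k$ is a limit of $k$-paths $\gamma^\eps$. Let
$0<r\le1$. For $t>\sqrt r$ in the time interval of $\gamma^\eps$, set
\[
E_t=\bigl\{(s,\xi)\colon|s-t|\le\sqrt r,\
|\xi-\gamma^\eps(t)|\le2\Lambda\sqrt r\bigr\}.
\]
If $\gamma^\eps(t)-r\le x<x'\le\gamma^\eps(t)+r$ and $(t,x)$, $(t,x')$ lie on no
front, then
\begin{equation}\label{eq:onesided}
\lambda_k(u^\eps(t,x'))-\lambda_k(u^\eps(t,x))
\le C\,\bigl(\sqrt r+m(E_t)+\eps\bigr).
\end{equation}
For $k\in\cL$ this holds because $\lambda_k$ does not jump across $k$-fronts. For
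$k\in\cG$, the backward characteristics from the two points do not cross during
$[t-\sqrt r,t]$. By Lemma~\ref{lem:char}(i)--(ii), their speeds stay within
$C(m(E_t)+\eps)$ of the two values of $\lambda_k$, and~\eqref{eq:onesided}
follows.

By transversality, a path of another family meets $E_t$ only for $t$ in a set of
diameter at most $C\sqrt r$. So $\int m(E_t)\,dt\le C\sqrt r$. Together with~(F1),
this gives
\[
\int\Bigl[\frac1r\int_0^r\lambda_k\bigl(u^\eps(t,\gamma^\eps(t)+\xi)\bigr)\,d\xi
-\dot\gamma^\eps(t)\Bigr]_+dt\le C\,(1+T)\,(\sqrt r+\eps),
\]
where we integrate over the time interval of $\gamma^\eps$. As $\eps\to0$, the
inner average converges for every $t$ and $\dot\gamma^\eps$ converges weakly. By
convexity, the inequality passes to the limit. Letting $r\to0$, we obtain the
first inequality in~(i). The second one is obtained in the same way, averaging on
the left of $\gamma^\eps$.

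(ii) Let $t$ be a time at which no $u^\eps$ has an interaction, and let
$H=[x,x']$. The triples with $\alpha\le t\le\beta$ and $\gamma(t)\in H$ form a
compact set. So the upper limit of the total strength of the $k$-fronts of
$u^\eps(t)$ in $H$ is at most $\nu_k^t(H)$. Summing over the fronts in $H$ and
letting $\eps\to0$, we get for a.e.~$x<x'$
\begin{align*}
|u(t,x')-u(t,x)|&\le C\,\nu^t(H),\\
\bigl|l_k(u(t,x))\cdot\bigl(u(t,x')-u(t,x)\bigr)\bigr|
&\le C\,\nu_k^t(H)+C\,\nu^t(H)^2 .
\end{align*}
The first bound gives $|Du(t)|\le C\nu^t$. Divide the second by $\nu^t(H)$ and let
$H$ shrink to a point that is not an atom of $\nu^t$. Since $\tilde Du(t)$ does
not charge the countable set of atoms, differentiation of measures completes the
proof.
\end{proof}

\paragraph{The averaged matrix.}
For $Z=(u,v)$, the matrix $\int_0^1Df(u+s(v-u))\,ds$ has smooth eigenvalues
$\lambda_i(Z)$ and dual bases of eigenvectors $r_i(Z)$, $l_i(Z)$. We choose them
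symmetric in $(u,v)$ and equal to those of $Df$ when $u=v$. Set
$q_i=l_i(Z)\cdot(v-u)$. The flux of $v-u$ across a line of speed $s$ is
\[
F(Z,s)=f(v)-f(u)-s\,(v-u)=\sum_i\phi_i\,r_i(Z),\qquad
\phi_i=\bigl(\lambda_i(Z)-s\bigr)\,q_i .
\]
By~\eqref{SH}, if $s=\lambda_k(0)+O(\delta)$ then
\begin{equation}\label{eq:trans}
\sum_{i\ne k}|q_i|\le C\sum_{i\ne k}|\phi_i|\le C\,|F| .
\end{equation}
By symmetry, $\partial_v\lambda_k(u,u)=\frac12\nabla\lambda_k(u)$. Hence, for
$k\in\cG$,
\begin{equation}\label{eq:gnl}
\lambda_k(Z)-\lambda_k(u)=\bigl(\tfrac12+O(\delta)\bigr)\,q_k
+O\Bigl(\sum_{i\ne k}|q_i|\Bigr).
\end{equation}
Let now $k\in\cL$. If $q_i=0$ for all $i\neq k$, then $u$ and $v$ are joined by a
$k$-contact discontinuity, and $\lambda_k(Z)=\lambda_k(u)$. Since $(u,q)$ are
local coordinates, $\lambda_k(Z)-\lambda_k(u)$ is a combination of the $q_i$,
$i\ne k$, with smooth coefficients. Equivalently, for suitable smooth $b_i$,
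\begin{equation}\label{eq:ld}
\lambda_k(Z)-\lambda_k(u)=\sum_{i\ne k}b_i(Z)\;l_i(Z)\cdot F(Z,\lambda_k(u)).
\end{equation}

From now on $Z=(u,v)$ is our pair of solutions. It is enough to consider a bounded
interval $I$. Along a Lipschitz curve $\gamma$, the superscripts $\pm$ denote the
right and left traces. By the Rankine--Hugoniot conditions,
$F_\gamma=F(Z^\pm,\dot\gamma)$ does not depend on the side. Therefore
\begin{equation}\label{eq:phi}
|\phi_i^+-\phi_i^-|=\bigl|\bigl(l_i(Z^+)-l_i(Z^-)\bigr)\cdot F_\gamma\bigr|
\le C\,|Z^+-Z^-|\,|F_\gamma| .
\end{equation}
Introduce the finite measures on $\Delta$
\[
\cP_i=\partial_tq_i+\partial_x\bigl(\lambda_i(Z)\,q_i\bigr),\qquad
\cQ_i=\partial_t|q_i|+\partial_x\bigl(\lambda_i(Z)\,|q_i|\bigr).
\]
Let $\int_\gamma$ denote integration over the interval of those
$t\in[\alpha,\beta]$ for which $(t,\gamma(t))\in\Delta$. Set
$\pi=\sum_k(\pi_k^u+\pi_k^v)$ and
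\[
\cE=\int_\Gamma\int_\gamma|F_\gamma|\,dt\,d\pi,\qquad
X=\sum_i\Bigl(\|q_i(T)\|_{\Lone(I)}+|\cP_i|(\Delta)+|\cQ_i|(\Delta)\Bigr).
\]
Call $\Sigma$ the integral on the right hand side of~\eqref{eq:id}.

\paragraph{Claim 1: $|\cP_i|(\Delta)+|\cQ_i|(\Delta)\le C\,(\cE+\Sigma)$.}
We use the chain rule and the slicing theory of $\BV$
functions~\cite[Sections~3.10--3.11]{AFP}. Recall that
$\lambda_i(Z)\,q_i=l_i(Z)\cdot(f(v)-f(u))$, and that
$\tilde D_tu=-Df(u)\,\tilde D_xu$, and likewise for $v$. So the diffuse part of
$\cP_i$ is
\begin{align*}
&\tilde D_t\,l_i(Z)\cdot(v-u)+\tilde D_x\,l_i(Z)\cdot\bigl(f(v)-f(u)\bigr)\\
&\qquad=\sum_j\Bigl(\bigl(\partial_ul_i(Z)\,r_j(u)\bigr)\cdot
F(Z,\lambda_j(u))\Bigr)\;l_j(u)\cdot\tilde D_xu\;+\;\text{the analogous sum for } v.
\end{align*}
This measure is concentrated on the points where $Z(t)$ is continuous. At those
points, the curves in the support of $\pi_j^u$ have speed $\lambda_j(u)$ for
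a.e.~$t$. By Lemma~\ref{lem:lag}, its mass in $\Delta$ is thus at most $C\cE$. The
diffuse part of $\cQ_i$ is that of $\cP_i$ multiplied by $\mathrm{sgn}\,q_i$.

Consider now a jump of $Z$, with speed $s$ and size $\zeta=|Z^+-Z^-|$. For
a.e.~$t$, if both $u$ and $v$ jump at the same point, they do so with the same
speed. So the jump belongs to a single family $k$. By Lemma~\ref{lem:lag}(ii),
\[
\int_0^T\sum_{x\in\Delta_t}\zeta\,|F|\,dt\le C\,\cE .
\]
Write $\lambda_i^\pm=\lambda_i(Z^\pm)$. Along the jump curve, $\cP_i$ and $\cQ_i$
have densities with respect to $dt$ equal to
\[
\phi_i^+-\phi_i^-\qquad\text{and}\qquad
(\lambda_i^+-s)\,|q_i^+|-(\lambda_i^--s)\,|q_i^-| .
\]
By~\eqref{eq:phi}, the first is $O(\zeta|F|)$. So is the second, unless $i=k$ and
$s$ lies strictly between $\lambda_k^-$ and $\lambda_k^+$. In that case its
modulus is at most $2|\phi_k^-|+C\zeta|F|$, and it remains to prove that
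\begin{equation}\label{eq:absorb}
|\phi_k^-|\le C\,\zeta\,|F|+C\,|\sigma_u^2-\sigma_v^2| .
\end{equation}
By symmetry we may assume that $u$ jumps.

Let $k\in\cL$. Then $s=\lambda_k(u^\pm)$, and~\eqref{eq:ld} gives
$|\lambda_k^--s|\le|\lambda_k^+-\lambda_k^-|\le C\zeta|F|$. This
implies~\eqref{eq:absorb}.

Let $k\in\cG$. Then $|\lambda_k^--s|\le C\zeta$, and $\zeta$ is comparable to
$\sigma_u+\sigma_v$. So it suffices to show that
\begin{equation}\label{eq:qk}
|q_k^-|\le C\,\bigl(|\sigma_u-\sigma_v|+|F|\bigr).
\end{equation}
If $\sigma_v=0$, then $|\lambda_k^--\lambda_k(u^-)|\le C\sigma_u$,
and~\eqref{eq:qk} follows from~\eqref{eq:gnl} and~\eqref{eq:trans}. Suppose
$\sigma_v>0$. The speed of a $k$-shock is a smooth function $s_k(u^-,\sigma)$ of
its left state and of $\sigma\ge0$, with $s_k(u,0)=\lambda_k(u)$. Therefore
\[
0=s_k(v^-,\sigma_v)-s_k(u^-,\sigma_u)=\bigl(1+O(\delta)\bigr)\,q_k^-
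+O\Bigl(\sum_{i\ne k}|q_i^-|+|\sigma_u-\sigma_v|\Bigr),
\]
and~\eqref{eq:qk} follows again. Claim~1 is proved.

\paragraph{Claim 2: $\|q_i(t)\|_{\Lone(\Delta_t)}\le X$ for all $t$, and
$\int_\gamma|F_\gamma|\,dt\le CX$ on the support of $\pi$.}
Apply the Divergence Theorem to $\cQ_i$ in the part of $\Delta$ after time $t$.
The lateral sides have speeds $\mp2\Lambda$, so the flux of $|q_i|$ through them
is directed inward. Thus $\|q_i(t)\|_{\Lone(\Delta_t)}$ and the total lateral
fluxes are at most $X$.

By symmetry, let $(\gamma,\alpha,\beta)$ be in the support of $\pi_k^u$. Apply the
Divergence Theorem to $\cP_i$ and $\cQ_i$ between the left side of $\Delta$ and
$\gamma$. By the bounds just obtained,
\begin{equation}\label{eq:flux}
\Bigl|\int_\gamma\phi_i^-\,dt\Bigr|
+\Bigl|\int_\gamma(\lambda_i^--\dot\gamma)\,|q_i^-|\,dt\Bigr|\le CX .
\end{equation}
For $i\ne k$, the sign of $\lambda_i^--\dot\gamma$ is fixed, so
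$\int_\gamma|\phi_i^-|\,dt\le CX$. Set
$G=\sum_{i\ne k}|\phi_i^-|+\delta\,|F_\gamma|$. By~\eqref{eq:trans}
and~\eqref{eq:phi},
\[
\sum_{i\ne k}|q_i^\pm|+|\phi_k^+-\phi_k^-|\le CG .
\]

If $k\in\cL$, then $\dot\gamma=\lambda_k(u^-)$, and~\eqref{eq:ld} gives
$|\phi_k^-|\le CG$. If $k\in\cG$, then~\eqref{eq:gnl} gives
\[
\phi_k^\pm=\bigl(\lambda_k(u^\pm)-\dot\gamma\bigr)\,q_k^\pm
+\bigl(\tfrac12+O(\delta)\bigr)\,(q_k^\pm)^2+O(G).
\]
By Lemma~\ref{lem:lag}(i), we deduce that $\phi_k^-\ge-CG$ if $q_k^-\ge0$ or
$q_k^+\le0$. The same holds if one of $\phi_k^\pm$ is nonnegative. In the
remaining case, $q_k^-<0<q_k^+$ and $\phi_k^\pm<0$. Then
$\lambda_k^+<\dot\gamma<\lambda_k^-$, and the density of $|\cQ_k|$ along $\gamma$
is $|\phi_k^-|+|\phi_k^+|$.

In all cases, the integral of the negative part of $\phi_k^-$ is at most
$C\int_\gamma G\,dt+X$. With~\eqref{eq:flux}, this gives
$\int_\gamma|\phi_k^-|\,dt\le CX+C\int_\gamma G\,dt$. Summing over all families,
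\[
\int_\gamma|F_\gamma|\,dt\le CX+C\delta\int_\gamma|F_\gamma|\,dt ,
\]
which proves Claim~2.

\paragraph{Conclusion.}
By Claim~2, $\cE\le C\delta X$. By Claim~1,
\[
X\le C\,\|u(T)-v(T)\|_{\Lone(I)}+C\,\Sigma+C\delta X .
\]
Since $X$ is finite, the last term can be absorbed, and~\eqref{eq:id} follows from
Claim~2.

We used only two properties of $\sigma$: it is comparable to the size of the
shock, and $s_k$ is smooth in $(u^-,\sigma)$. Along a shock curve, the rate of
dissipation of $\eta$ is the cube of the size times a smooth positive
function~\cite[Section~8.5]{Daf}. So its cube root has both properties. \qed

\subsection{Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:stab}}
\label{ss:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(a) Given $(t,x)\in\Delta$, choose $t_o\in\oi{0,t}$ with $x\in\Delta_{t_o}$.
Apply~\eqref{eq:jump} to the two solutions restarted at time $t_o$, with $C\delta$
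in place of $\delta$. It shows that neither has a shock at $(t,x)$. So the right
hand side of~\eqref{eq:id} vanishes.

(b) Suppose that an orbit $u$ of one of the semigroups $S$, $S^-$ is shock free at
all times in $\oi{0,T}$. Then $t\mapsto u(T-t)$ is a weak solution for the
opposite flux, and all its jumps are contact discontinuities. By~(S3), it is an
orbit of the other semigroup. If $u_o\in\cI_T(w)$, this applies to $u(t)=S_tu_o$
by~\eqref{eq:jump}. Hence $S_{T-t}u_o=S_t^-w$ for $t\in[0,T]$, and $u_o=S_T^-w$.

(c) The proof of (b) shows that (1) implies (3). The same reversal, applied to
$t\mapsto S_t^-w$, shows that (3) implies (2). Clearly (2) implies (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stab}]
The mean oscillation at scale $h$ of the profile $S_Tv_o$ is at most
$\omega_w(h)+Ce/h$. By Theorem~\ref{th:osc}, the shocks of both solutions at time
$t$ have strength at most $C\min\{\delta,T\vartheta/t\}$. Their total strength is
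at most $C\delta$. So the integral in~\eqref{eq:id}, with $I=\R$, is at most
\[
C\delta\int_0^T\min\{\delta,T\vartheta/t\}\,dt
\le C\,\delta\,T\,\vartheta\,\log(2+\delta/\vartheta).
\]
This proves~\eqref{eq:stab}. For the diameter, take $e=0$, let $h\to0$ and
use~\eqref{eq:omegaJ}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ce}}\label{ss:ce}

Let $\cG=\{k\}$. Choose $i<j$ in $\cL$ and a state $u_l$ with $|u_l|<\delta/4$
such that $\kappa=l_k\cdot[r_i,r_j](u_l)\ne0$. Take $\alpha$ and $\beta$ small,
with $|\alpha|=|\beta|$ and $\alpha\beta\kappa<0$. Set
$u_r=\cR_j(\beta)\cR_i(\alpha)u_l$. The Riemann problem with data $u_l,u_r$ is
solved by two contact discontinuities.

We now join $u_l$ to $u_r$ by waves in the opposite order. Let $\mathcal{H}_k$ be
the $k$-th Hugoniot curve, parametrized so that its initial tangent is $r_k$. For
$\vartheta\in[0,1]$, set
\[
\Phi_k(s)=\mathcal{H}_k(\vartheta s)\circ\cR_k\bigl((1-\vartheta)s\bigr),\qquad
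\Phi_p(s)=\cR_p(s)\quad\text{for } p\in\cL .
\]
We have
$u_r-\cR_i(\alpha)\cR_j(\beta)u_l=\alpha\beta\,[r_i,r_j](u_l)+O(|\alpha|^3)$. By
the Inverse Function Theorem, the equation
$\Phi_1(s_1)\circ\dots\circ\Phi_n(s_n)\,u_l=u_r$ has a solution with all
$s_p=O(\alpha)$ and
\[
s_k=\alpha\beta\kappa+O(|\alpha|^3)<0 ,
\]
uniformly in $\vartheta$. So the $k$-wave is a compression wave of size
$(1-\vartheta)|s_k|$, with a slower Lax shock of size $\vartheta|s_k|$ on its
right. All other waves are contact discontinuities, and the speeds decrease from
left to right.

For $t<T/2$, let $u^\vartheta$ be the self-similar weak solution in which all
these waves converge to the point $(T/2,0)$. For $t\ge T/2$, continue it with the
two contact discontinuities joining $u_l$ to $u_r$. Far from the origin, join
$u_l$ and $u_r$ to $0$ along segments by smooth initial data, independent of
$\vartheta$. We take these transitions so slow and so distant that they remain
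smooth, and do not meet the other waves, up to time $T$.

For small $\alpha$ we have $u^\vartheta(0)\in\cD_\delta$, and $u^\vartheta$ is a
solution by~(S3). The data $u^\vartheta(0)$ are all different, while
$w=u^\vartheta(T)$ is shock free and independent of $\vartheta$. For
$\vartheta>0$, the solution has a shock until time $T/2$ and none after. \qed

\end{document}
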